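\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathscr A}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\op}{\mathrm{op}}
\newcommand{\st}{\operatorname{st}}

\title[Weighted $f$-vectors of poset associahedra]{A weighted poset associahedron $f$-vector is a comparability invariant exactly when its weights commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
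Nguyen and Sack proved that the comparability graph of a poset $P$ determines the $f$-vector of the poset associahedron $\A(P)$. We weight each face of $\A(P)$ by a product over its factors, and we find all such weightings, nonzero on vertices, for which their theorem remains true. In particular, every factor may be weighted by its order polynomial. The resulting invariant contains both the $f$-vector of $\A(P)$ and the order polynomial of $P$, and for series-parallel posets it determines the comparability graph.
\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite. The \emph{comparability graph} $C(P)$ of a poset $P$ has an edge between any two comparable elements, and a function of $P$ is a \emph{comparability invariant} if the isomorphism type of $C(P)$ determines it. A basic example, due to Stanley~\cite{Stanley}, is the order polynomial $\Omega_P(m)$, which counts order-preserving maps $P\to\{1,\dots,m\}$.

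Galashin~\cite{Galashin} associated a simple polytope $\A(P)$, the \emph{poset associahedron}, with every connected poset $P$. Nguyen and Sack~\cite{NS} proved that its $f$-vector is a comparability invariant, although its combinatorial type is not. We ask how much more can be recorded about the faces. A face is indexed by a tubing $T$, and it is a product of poset associahedra $\A(\tau/T)$, one for each $\tau\in T\cup\{P\}$. We call the posets $\tau/T$ its \emph{factors}.

A \emph{weight} is a function $W$ from isomorphism classes of connected posets with at least two elements to a field $K$ of characteristic zero. The \emph{weighted $f$-polynomial} of $\A(P)$ is
\[
f^W_P(z):=\sum_T z^{|P|-2-|T|}\prod_{\tau\in T\cup\{P\}}W(\tau/T).
\]
Let $Q$ be a connected poset with $|Q|\ge2$ and let $a\in Q$. Substituting a nonempty poset $S$ for $a$ gives a poset $Q(a\to S)$, and we put
\[
W_{Q,a}(S):=W\bigl(Q(a\to S)\bigr),\qquad W_{Q,a}(\emptyset):=0.
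\]
Functions on posets are multiplied by the convolution $(f*h)(S)=\sum_I f(I)h(S-I)$, where $I$ runs over the order ideals of $S$. We call $a$ \emph{thin} if it is maximal, is minimal, has exactly one lower cover, or has exactly one upper cover. We write $C_n$ and $A_n$ for the chain and the antichain with $n$ elements. Our main result is a classification.

\begin{theorem}\label{thm:main}
Let $W$ be a weight with $W(C_2)\ne0$. Then $f^W_P$ is a comparability invariant if and only if $W$ is a comparability invariant and the functions $W_{Q,a}$, for all $Q$ and all thin $a\in Q$, commute with one another.
\end{theorem}

The condition $W(C_2)\neq0$ says that vertices of $\A(P)$ get nonzero weight. For $W=1$ the functions $W_{Q,a}$ all coincide, and we recover the theorem of Nguyen and Sack.

The weights that can be recorded together with the ordinary $f$-vector are governed by order polynomials. Take indeterminates $y_1,y_2,\dots$, write $\langle\sum_{k\ge1}p_km^k\rangle:=\sum_{k\ge1}p_ky_k$, and set
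\[
\Theta_P:=\sum_T\Omega_{P/T}(m)\prod_{\tau\in T}\langle\Omega_{\tau/T}\rangle .
\]

\begin{theorem}\label{thm:order}\leavevmode
\begin{enumerate}
\item[(a)] The polynomial $\Theta_P$ is a comparability invariant.
\item[(b)] Let $W$ be a weight. Then $f_P^{\,c+W}$ is a comparability invariant for every $c\in K$ if and only if $W$ is a comparability invariant and, for each $Q$ and each thin $a\in Q$, there is a linear form $\ell$ on $K[m]$ with $W(Q(a\to S))=\ell(\Omega_S)$ for all nonempty $S$.
\end{enumerate}
\end{theorem}

Setting every $y_k=0$ in $\Theta_P$ gives $\Omega_P(m)$. Setting $m=1$ and every $y_k=t$ gives $\sum_Tt^{|T|}$. Thus part (a) contains both Stanley's theorem and that of Nguyen and Sack. Other coefficients of $\Theta_P$ count the faces whose factors have prescribed sizes, each face weighted by the product of the numbers of linear extensions of its factors. These weights are needed. For example, $A_2\oplus C_1\oplus A_2$ and $C_1\oplus A_2\oplus A_2$ have the same comparability graph. Their polytopes have $6$ and $5$ square facets, but the weighted counts of these facets agree:
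\[
1+1+1+1+4+4=2+2+2+2+4.
\]
For unweighted counts we also have an exact answer.

\begin{corollary}\label{cor:stat}
Let $\st$ be any function on isomorphism classes of connected posets with at least two elements. The distribution of the multiset $\{\st(\tau/T):\tau\in T\cup\{P\}\}$ over the faces of $\A(P)$ is a comparability invariant if and only if $\st$ is a comparability invariant and $\st(Q(a\to S))=\st(Q)$ for all thin $a\in Q$ and all nonempty $S$.
\end{corollary}

For instance, one may record how many factors of each face are ordinal sums.

It is natural to ask whether the refined invariants are strong enough to recover $C(P)$. A poset is \emph{series-parallel} if it is built from points by disjoint unions and ordinal sums.

\begin{theorem}\label{thm:converse}\leavevmode
\begin{enumerate}
\item[(a)] If $P$ and $P'$ are connected series-parallel posets, then $\Theta_P=\Theta_{P'}$ if and only if $C(P)\simeq C(P')$.
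\item[(b)] There are connected posets $P,P'$ with $C(P)\not\simeq C(P')$ such that $\Theta_P=\Theta_{P'}$, and such that $f^W_P=f^W_{P'}$ whenever $W(C_2)\ne0$ and $f^W$ is a comparability invariant.
\end{enumerate}
\end{theorem}

Our analysis of the tubes that cut an autonomous subset is based on the lower and upper tubes of~\cite{NS}. Nguyen~\cite{Nguyen} used those tubes to express the effect on the $h$-polynomial of substituting a chain in terms of substituting antichains, which is a precursor of Proposition~\ref{prop:suff}. The compatibility between convolution and contraction of tubes is due to Fauvet, Foissy and Manchon~\cite{FFM,Foissy}. Substitution in order polynomials is treated by Browning, Hopkins and Kelley~\cite{BHK}. Distinguishing posets through the irreducibility of an invariant is a method used, for example, in~\cite{HT,LW}.

\section{Background}

\subsection{Flips of autonomous subsets}

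We write $\oplus$ for ordinal sum, $\sqcup$ for disjoint union and $S^\op$ for the dual of $S$. A subset of $P$ is \emph{connected} if it induces a connected subgraph of $C(P)$.

\begin{definition}
For $a\in Q$ and a nonempty poset $S$, the poset $Q(a\to S)$ is formed by deleting $a$, inserting $S$, and giving each element of $S$ the relations that $a$ had with $Q-\{a\}$. The copy of $S$ is called \emph{autonomous}, and passing from $Q(a\to S)$ to $Q(a\to S^\op)$ is a \emph{flip}.
\end{definition}

\begin{lemma}[{\cite[Theorem 1]{DPW}}]\label{lem:flips}
Two posets with the same comparability graph can be joined by a sequence of flips.
\end{lemma}

We call $(Q,a)$ a \emph{pointed poset} if $Q$ is connected, $|Q|\ge2$ and $a\in Q$. A flip in a connected poset either dualizes the whole poset or comes from a pointed poset.

\subsection{Poset associahedra}

\begin{definition}
A \emph{tube} of $P$ is a nonempty connected convex subset. It is \emph{proper} if $1<|\tau|<|P|$. For a family $T$ of tubes, the digraph $D_T$ on $T$ has an edge $\sigma\to\tau$ when $\sigma\cap\tau=\emptyset$ and some element of $\sigma$ is less than some element of $\tau$. A \emph{tubing} is a family $T$ of proper tubes, any two nested or disjoint, such that $D_T$ is acyclic.

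A \emph{tube partition} of a poset $P$, connected or not, is a partition $\pi$ of $P$ into tubes such that $D_\pi$ is acyclic. The quotient $P/\pi$ is the set of blocks, ordered by the transitive closure of $D_\pi$. If all blocks other than $\sigma$ are singletons we write $P/\sigma$.
\end{definition}

A family of disjoint tubes of a tubing becomes a tube partition when the uncovered elements are added as singletons. For $\tau\in T\cup\{P\}$, the factor $\tau/T$ is the quotient of $\tau$ obtained in this way from the maximal members of $T$ strictly inside $\tau$.

\begin{theorem}[{\cite[Theorem 1.2 and Corollary 2.7]{Galashin}}]
Let $P$ be connected with $|P|\ge2$. The tubings of $P$ index the nonempty faces of a simple polytope $\A(P)$ of dimension $|P|-2$. The face of $T$ has codimension $|T|$ and is combinatorially equivalent to $\prod_{\tau\in T\cup\{P\}}\A(\tau/T)$.
\end{theorem}

We use the product decomposition in the following form.

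\begin{observation}\label{obs:product}
Let $\pi\ne\{P\}$ be a tube partition of $P$. A tubing of $P$ that contains every non-singleton block of $\pi$ is the same as a tubing of $P/\pi$ together with a tubing of each non-singleton block. Its factors are the factors of these smaller tubings.
\end{observation}

\subsection{Convolution}

Let $\F$ be the algebra of $K$-valued functions on isomorphism classes of posets, including $\emptyset$, under convolution. Its unit $\varepsilon$ is the indicator function of $\emptyset$. Let $\delta$ be the indicator function of $C_1$, and let $u$ be that of the nonempty posets. Powers and commutators $[f,h]$ refer to convolution.

The \emph{degree $n$ part} of $f$ is its restriction to posets of size $n$. The \emph{order} of $f$ is the least degree in which it is nonzero, and its \emph{lowest part} is the part of that degree. The zero function has order $\infty$.

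Put $f^\op(S)=f(S^\op)$, and call $f$ \emph{self-dual} if $f^\op=f$. We have $(f*h)^\op=h^\op*f^\op$. Hence a product of two self-dual functions is self-dual exactly when they commute. If $g(\emptyset)=0$, the power series in $g$ form a commutative subalgebra $K[[g]]$, whose elements are self-dual if $g$ is.

Let $\N\subset\F$ be the space of functions that vanish on $C_n$ for all $n\ge0$. The next lemma is an elementary analogue of the centralizer theorem for free power series rings~\cite{Cohn}.

\begin{lemma}[Centralizer Lemma]\label{lem:central}
Let $g\in\F$ have order one.
\begin{enumerate}
\item[(a)] $\F=K[[g]]\oplus\N$.
\item[(b)] For each $k\ge1$, the map $X\mapsto[\delta^k,X]$ is injective on $\N$.
\item[(c)] If $b\in K[[g]]$ is nonzero, $b(\emptyset)=0$ and $[b,f]=0$, then $f\in K[[g]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The value $g^k(C_n)$ is zero for $n<k$ and nonzero for $n=k$. So exactly one series in $g$ has prescribed values on chains, which proves (a).

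For (b), let $X\in\N$ commute with $\delta^k$. We show that $X(S\oplus C_r)=0$ for all $r\ge0$, by induction on $|S|$. This is clear for $S=\emptyset$. Otherwise let $P=S\oplus C_{r+k}$. Then $(X*\delta^k)(P)=X(S\oplus C_r)$. Every ideal of $P$ of size $k$ meets $S$, so its complement has the form $S'\oplus C_{r'}$ with $|S'|<|S|$. Hence $(\delta^k*X)(P)=0$.

For (c), the $\N$-component $X$ of $f$ commutes with $b$. The lowest part of $b$ is a multiple of some $\delta^k$ with $k\ge1$. If $X\ne0$, its lowest part would lie in $\N$ and commute with $\delta^k$, contrary to (b).
\end{proof}

Since
\begin{equation}\label{eq:omega}
\Omega_S(m)=(\varepsilon+u)^m(S)=\sum_{k\ge0}\binom mk u^k(S),
\end{equation}
the algebra $K[[u]]$ consists of the functions $S\mapsto\ell(\Omega_S)$, where $\ell$ is a linear form on $K[m]$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Proof sketch}

We regard the weighted count of tubings of $Q(a\to S)$ as a function of $S$. Tubes that cut $S$ remove ideals from its bottom and filters from its top. Their contribution is therefore built, by convolution, from functions $W_{Q',a'}$ with $a'$ thin. Flipping $S$ reverses every product, so commutativity implies invariance.

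Conversely, invariance says only that certain sums of commutators vanish, and we must isolate the individual commutators. We do this first when $a$ is maximal with one lower cover, then when $a$ is maximal or minimal, then when $a$ has one lower and one upper cover, and finally for all thin $a$.

\subsection{Proof details: sufficiency}

Fix a weight $W$. For a second weight $U$ and a connected poset $P$ with $|P|\ge2$, put
\[
Z^U(P):=\sum_TU(P/T)\prod_{\tau\in T}W(\tau/T),\qquad Z:=Z^W.
\]
Set $Z(C_1)=1$, and $Z(\pi)=\prod_{B\in\pi}Z(B)$ for a tube partition $\pi$. Grouping tubings by their maximal tubes gives
\begin{equation}\label{eq:top}
Z^U(P)=\sum_{\pi\ne\{P\}}Z(\pi)\,U(P/\pi).
\end{equation}
For $f\in\F$ and any poset $S$, define $f^\sharp(S):=\sum_\pi Z(\pi)f(S/\pi)$, summed over all tube partitions of $S$. The following is a form of~\cite[Corollary 19]{Foissy}.

\begin{lemma}\label{lem:sharp}
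The map $f\mapsto f^\sharp$ is an algebra homomorphism that preserves lowest parts. If $W$ is a comparability invariant, it also preserves self-duality.
\end{lemma}

\begin{proof}
Choosing a tube partition $\pi$ of $S$ and an ideal of $S/\pi$ is the same as choosing an ideal $I$ of $S$ and tube partitions of $I$ and $S-I$, since no edge leads from a block in $S-I$ to a block in $I$. Thus $(f*h)^\sharp=f^\sharp*h^\sharp$. Next, $f^\sharp(S)-f(S)$ involves only values of $f$ on smaller posets. Finally, if $W$ is a comparability invariant, then dualizing tubings shows that $Z(B^\op)=Z(B)$.
\end{proof}

We define $Z^U_{Q,a}$ and $Z_{Q,a}$ from $Z^U$ and $Z$ as we defined $W_{Q,a}$ from $W$. We write $U^\sharp_{Q,a}$ for $(U_{Q,a})^\sharp$.

\begin{definition}
A \emph{splitting} of a pointed poset $(Q,a)$ is a pair $(E,\rho)$ as follows.
\begin{itemize}
\item $E$ is a subset of a chain $a_-<a_0<a_+$, with $|E|\ge2$.
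\item $\rho$ is a tube partition of $Q(a\to E)$ in which the elements of $E$ lie in distinct blocks.
\item The block of $a_0$ is a singleton, while the blocks $B_-$ of $a_-$ and $B_+$ of $a_+$ are not.
\end{itemize}
Conditions on elements missing from $E$ are ignored. We write $Q_\rho:=Q(a\to E)/\rho$.
\end{definition}

\begin{observation}\label{obs:split}
The element $a_-$ is maximal in $B_-$, since otherwise convexity would force $E\subseteq B_-$. Likewise $a_+$ is minimal in $B_+$.

Suppose that $a_0\in E$. If $a_-\in E$, or if $a$ has exactly one lower cover in $Q$, then there is a greatest element below $a_0$ in $Q(a\to E)$. Its block is the only lower cover of $a_0$ in $Q_\rho$. The dual statement holds for upper covers. In particular, $a_0$ is always thin in $Q_\rho$.
\end{observation}

\begin{lemma}[Substitution formula]\label{lem:subst}
For every pointed poset $(Q,a)$,
\begin{equation}\label{eq:subst}
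Z^U_{Q,a}=\sum_{\rho\,:\,1<|B|<|Q|}c_\rho\,U(Q/\rho)\,Z_{B,a}\;+\sum_{\rho\,:\,|B|=1}c_\rho\,U^\sharp_{Q/\rho,\,a}\;+\;M,
\end{equation}
where $\rho$ runs over tube partitions of $Q$, the block of $a$ is $B$, and
\begin{equation}\label{eq:M}
M=\sum_{\text{splittings }(E,\rho)}c_\rho\;Z_{B_-,a_-}*U^\sharp_{Q_\rho,a_0}*Z_{B_+,a_+}.
\end{equation}
Here $c_\rho$ is the product of $Z$ over the blocks that avoid $a$, respectively $E$. In \eqref{eq:M}, an outer factor is omitted if $a_\pm\notin E$, and the middle factor is replaced by the scalar $U(Q_\rho)$ if $a_0\notin E$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:top} to $P=Q(a\to S)$. The partitions $\pi$ with a block strictly containing $S$ give the first sum. Those in which $S$ is a union of blocks give the second.

Every other $\pi$ has a block that meets both $S$ and $P-S$ and does not contain $S$. By connectivity, such a block contains an element below $S$ or an element above $S$, and by convexity it does not contain both. Call it \emph{lower} or \emph{upper} accordingly. Two lower blocks would form a cycle in $D_\pi$, as would two upper blocks. So $S=S_-\sqcup S_0\sqcup S_+$ as a set, where $S_-$ lies in the lower block, $S_+$ lies in the upper block, and $\pi$ restricts to a tube partition $\pi_0$ of $S_0$. By convexity, $S_-$ is an ideal and $S_+$ is a filter of $S$. At least two of the three parts are nonempty.

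Replace the nonempty parts among $S_-,S_0,S_+$ by the points $a_-,a_0,a_+$. This gives a chain $E$ and a partition $\rho$ of $Q(a\to E)$. The lower block is $B_-(a_-\to S_-)$, which is connected exactly when $B_-$ is, and similarly for the upper block. The lower block has an edge to every other block that meets $S$, and the upper block has an edge from every such block. Hence $D_\pi$ is $D_\rho$ with $D_{\pi_0}$ substituted for the vertex $\{a_0\}$, if that vertex is present. So $D_\pi$ is acyclic exactly when $D_\rho$ and $D_{\pi_0}$ are, and then $P/\pi=Q_\rho(a_0\to S_0/\pi_0)$, or $P/\pi=Q_\rho$ if $S_0=\emptyset$.

Conversely, a splitting, a decomposition $(S_-,S_0,S_+)$ whose nonempty parts match $E$, and a tube partition $\pi_0$ determine such a $\pi$. Summing over the last two choices gives the convolution in \eqref{eq:M}.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $g\in\F$ be self-dual with $g(\emptyset)=0$. Let $U$ and $W$ be weights that are comparability invariants, and suppose that $U_{Q,a},W_{Q,a}\in K[[g]]$ whenever $a$ is thin. Then $Z^U$ is a comparability invariant. Moreover, $Z^U_{Q,a}\in K[[g^\sharp]]$ whenever $a$ is maximal or minimal.
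\end{proposition}

\begin{proof}
Put $\B=K[[g^\sharp]]$. By Lemma~\ref{lem:sharp}, it contains the image of $K[[g]]$ under $\sharp$, and it consists of self-dual functions.

Let $a$ be maximal. We show that $Z_{Q,a}\in\B$ by induction on $|Q|$, using \eqref{eq:subst} with $U=W$. The first sum lies in $\B$ by induction, and the second because $a$ is maximal in $Q/\rho$. Every splitting has $E=\{a_-,a_0\}$. By Observation~\ref{obs:split} and induction, all terms of $M$ lie in $\B$ except possibly the one with $|B_-|=|Q|$. Hence
\[
Z_{Q,a}=h+Z_{Q,a}*h',\qquad h,h'\in\B,\quad h'(\emptyset)=0,
\]
and so $Z_{Q,a}=h*(\varepsilon-h')^{-1}\in\B$. The case of minimal $a$ is symmetric. Now for any $U$ as in the statement, every term of \eqref{eq:subst} lies in $\B$ when $a$ is maximal or minimal. This proves the last assertion.

For arbitrary $a$, Observation~\ref{obs:split} now shows that $M\in\B$. The second sum in \eqref{eq:subst} is self-dual, because $U$ is a comparability invariant. Induction on $|Q|$ with $U=W$ shows that every $Z_{Q,a}$ is self-dual, and then \eqref{eq:subst} shows that every $Z^U_{Q,a}$ is self-dual. Also $Z^U(P^\op)=Z^U(P)$. Thus $Z^U$ is unchanged by flips, and Lemma~\ref{lem:flips} applies.
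\end{proof}

\subsection{Proof details: necessity}

In this subsection we assume that $W(C_2)\ne0$ and that $f^W_P$ is a comparability invariant. Its leading coefficient is $W(P)$, so $W$ is a comparability invariant. Rescaling $W$, we may assume that $W(C_2)=1$. Let
\[
g(S):=W(C_1\oplus S),\qquad g(\emptyset):=0 .
\]
This function is self-dual with lowest part $\delta$. We will prove that $W_{Q,a}\in K[[g]]$ for all thin $a$.

From now until the end of Lemma~\ref{lem:thin}, $Z$ and $\sharp$ are those of the weight $tW$ over $K(t)$. Thus $Z(P)=t^{|P|-1}f^W_P(1/t)$ is a comparability invariant. Put $\B=K(t)[[g^\sharp]]$. When we take $U=tW$, the left side of \eqref{eq:subst} and its first two sums are self-dual. Therefore
\begin{equation}\label{eq:Mdual}
M\text{ is self-dual for every pointed poset }(Q,a).
\end{equation}

The first step needs a second algebra. A \emph{rooted poset} is a connected poset $R$, possibly a point, with a marked element $v$. Let $\R$ be the algebra of functions on isomorphism classes of rooted posets, graded by $|R|-1$, with product
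\[
(f*h)(R)=\sum_{\text{tubes }\sigma\ni v}f(\sigma)\,h(R/\sigma),
\]
where $R/\sigma$ is rooted at $\sigma$. The product is associative, because the tubes of $R/\sigma$ containing its root correspond to the tubes of $R$ containing $\sigma$.

Define $x\in\R$ by $x(R)=W(R)$ and $x(C_1)=0$. Its lowest part $\xi$ is the indicator function of the rooted posets with two elements. Let $\N'\subset\R$ consist of the functions that vanish on all chains rooted at their minimum.

\begin{lemma}\label{lem:rooted}
We have $\R=K[[x]]\oplus\N'$, and $X\mapsto[\xi^k,X]$ is injective on $\N'$ for each $k\ge1$.
\end{lemma}

\begin{proof}
The first claim is proved as in Lemma~\ref{lem:central}(a). For a rooted poset $R$ and $r\ge0$, let $R^{(r)}$ be obtained by attaching a path $v_r<\dots<v_1<v$ to the Hasse diagram of $R$ and moving the root to the bottom of this path. Suppose that $X\in\N'$ commutes with $\xi^k$. We show that $X(R^{(r)})=0$ for all $r$, by induction on $|R|$. This is clear if $R$ is a point.

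Otherwise let $P=R^{(r+k)}$. Only one tube of $P$ with $k+1$ elements contains the root, so $(\xi^k*X)(P)=X(R^{(r)})$. A tube with $|P|-k$ elements that contains the root must omit an element of $R$. It is therefore a chain rooted at its minimum, or of the form $R_1^{(r+k)}$ with $|R_1|<|R|$. Hence $(X*\xi^k)(P)=0$.
\end{proof}

For a rooted poset $R$ and any poset $S$, let $R+S$ be the rooted poset obtained by placing $S$ above $v$, with no other new relations except those forced by transitivity. Put $G(R,S):=x(R+S)$. We view $G$ as an element of the completed tensor product $\R\otimes\F$, graded by total degree. This space has two associative products,
\[
(f\otimes h)*(f'\otimes h')=(f*f')\otimes(h*h'),\qquad
(f\otimes h)\circ(f'\otimes h')=(f*f')\otimes(h'*h).
\]

\begin{lemma}\label{lem:powers}
For every $k$, the $k$th powers of $G$ under $*$ and $\circ$ are equal.
\end{lemma}

\begin{proof}
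Let $Y=\sum_{k\ge0}t^kx^k$. For a rooted poset $P$, the value $Y(P)$ is the weighted count of the tubings all of whose tubes contain the root. Grouping all tubings by their maximal tubes that avoid the root, Observation~\ref{obs:product} gives
\[
Z(P)=\sum_{\pi\ni\{v\}}Z(\pi)\,Y(P/\pi).
\]
Let $P=R+S$. By connectivity and convexity, a tube that avoids $v$ lies in $R$ or in $S$. So each $\pi$ in the sum consists of tube partitions $\pi_1$ of $R$ and $\pi_2$ of $S$, and $P/\pi=R/\pi_1+S/\pi_2$. Since $Z$ is a comparability invariant, induction on $|P|$ gives $Y(R+S)=Y(R+S^\op)$.

The tubes of $R+S$ containing $v$ are the sets $\sigma+I$, with $\sigma\ni v$ a tube of $R$ and $I$ an ideal of $S$. The corresponding quotient is $R/\sigma+(S-I)$. Hence $x^k(R+S)=G^{*k}(R,S)$. Because $G(R,S^\op)=G(R,S)$, we also have $x^k(R+S^\op)=G^{\circ k}(R,S)$. Comparing coefficients of $t^k$ finishes the proof.
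\end{proof}

\begin{lemma}\label{lem:pendant}
If $a$ is maximal and has exactly one lower cover, then $W_{Q,a}\in K[[g]]$.
\end{lemma}

\begin{proof}
We have $W_{Q,a}(S)=G(R,S)$ for nonempty $S$, where $R=Q-\{a\}$ is rooted at the lower cover of $a$. Write $G=G_0+G_1+G_2+G_3$ with
\[
G_0\in K[[x]]\otimes K[[g]],\quad G_1\in K[[x]]\otimes\N,\quad G_2\in\N'\otimes K[[g]],\quad G_3\in\N'\otimes\N,
\]
and let $p_i$ be the order of $G_i$. It suffices to show that $G_1=G_3=0$.

Since $G(C_1,\cdot)=g$ and $G(\cdot,\emptyset)=x$, the element $G_1$ involves only positive powers of $x$, and $G_2$ involves only positive powers of $g$. In particular $p_1,p_2,p_3\ge2$. The lowest part of $G$ is $J=\xi\otimes1+1\otimes\delta$, of degree one.

Define $\{H,H'\}=H*H'+H'*H-H\circ H'-H'\circ H$. Then
\[
\{f\otimes h,\,f'\otimes h'\}=[f,f']\otimes[h,h'],
\]
so $\{J,\cdot\}=0$. Lemma~\ref{lem:powers} gives
\[
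\{G*G,\,G\}=0\qquad\text{and}\qquad\{G,G\}=0.
\]
Expand both expressions in $G_0,\dots,G_3$. A term built only from $G_0$ and $G_1$ vanishes because $K[[x]]$ is commutative. A term built only from $G_0$ and $G_2$ vanishes because $K[[g]]$ is commutative.

Consider $\{G*G,G\}$. The terms without $G_3$ have order at least $p_1+p_2+1$. Suppose that $G_3\ne0$, with lowest part $H$. The terms with $G_3$ have order at least $p_3+2$, and in that degree their sum is
\[
\{J*J,H\}+\{J*H+H*J,\,J\}=2\{\xi\otimes\delta,\,H\}.
\]
This is nonzero by Lemmas~\ref{lem:central}(b) and~\ref{lem:rooted}. So, whether or not $G_3$ vanishes,
\begin{equation}\label{eq:orders}
p_3+2\ge p_1+p_2+1 .
\end{equation}

Now consider $\{G,G\}$. The terms with $G_3$ have order at least $p_3+2$, since $\{J,\cdot\}=0$. The other terms add up to $2\{G_1,G_2\}$. Suppose that $G_1$ and $G_2$ are both nonzero. Their lowest parts have the form $\sum_{k\ge1}\xi^k\otimes X_k$ and $\sum_{l\ge1}X'_l\otimes\delta^l$, where $X_k\in\N$ has degree $p_1-k$ and $X'_l\in\N'$ has degree $p_2-l$. In degree $p_1+p_2$, the bracket $\{G_1,G_2\}$ equals
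\[
\sum_{k,l}[\xi^k,X'_l]\otimes[X_k,\delta^l].
\]
The $(k,l)$ summand has degree $p_2+k-l$ in its first factor. Take the largest $k$ with $X_k\ne0$ and the smallest $l$ with $X'_l\ne0$. This summand is nonzero by Lemmas~\ref{lem:central}(b) and~\ref{lem:rooted}, and no other nonzero summand has the same bidegree. Hence $p_1+p_2\ge p_3+2$, contradicting \eqref{eq:orders}. We conclude that $G_1=0$ or $G_2=0$. By \eqref{eq:orders}, $G_3=0$.

It remains to deduce $G_1=0$ from $G_2=G_3=0$. In that case $G(\cdot,C_j)\in K[[x]]$ for every $j\ge0$. Restriction to the posets $C_1\oplus S$, rooted at the minimum, is an algebra homomorphism $\R\to\F$ that sends $x$ to $g$. Hence the function
\[
S\longmapsto G(C_1\oplus S,\,C_j)=g(S\sqcup C_j)=G(C_{j+1},S)
\]
lies in $K[[g]]$, where $C_{j+1}$ is rooted at its minimum. Its $\N$-component is $G_1(C_{j+1},\cdot)$, which therefore vanishes. A series in $x$ is determined by its values on these chains, so $G_1=0$.
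\end{proof}

\begin{lemma}\label{lem:extremal}
If $a$ is maximal or minimal, then $Z_{Q,a}\in\B$ and $W_{Q,a}\in K[[g]]$.
\end{lemma}

\begin{proof}
Since $Z$ and $W$ are comparability invariants, we may dualize $Q$ and assume that $a$ is maximal. We use induction on $|Q|$. Every splitting has $E=\{a_-,a_0\}$, and Lemma~\ref{lem:pendant} applies to $(Q_\rho,a_0)$. So every term of $M$ lies in $\B$ except possibly $Z_{Q,a}*tg^\sharp$. By \eqref{eq:Mdual} this term is self-dual, which means that $[Z_{Q,a},g^\sharp]=0$. The coefficient of $t$ in this identity is $[W_{Q,a},g]=0$. Both claims now follow from Lemma~\ref{lem:central}(c).
\end{proof}

Call $(Q,a)$ \emph{doubly irreducible} if $a$ has exactly one lower cover and exactly one upper cover.

\begin{lemma}\label{lem:doubly}
If $(Q,a)$ is doubly irreducible, then $W_{Q,a}\in K[[g]]$.
\end{lemma}

\begin{proof}
Suppose not. Let $s$ be the least order of the $\N$-component of $W_{Q,a}$, over all doubly irreducible $(Q,a)$, and let $X(Q)$ be the degree $s$ part of that component. These functions are self-dual.

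Let $(Q,a)$ be doubly irreducible. By Observation~\ref{obs:split}, so is every $(Q_\rho,a_0)$. The outer factors in \eqref{eq:M} lie in $\B$ by Lemma~\ref{lem:extremal}. So $M$ remains self-dual if we drop the terms with $a_0\notin E$ and replace each $W_{Q_\rho,a_0}$ by its $\N$-component. The degree one part of $Z_{B_\pm,a_\pm}$ is $Z(B_\pm)\delta$. Hence the degree $s+1$ part of what remains is $t(\delta*X_-+X_+*\delta)$, where
\[
X_\pm=\sum_{\text{splittings with }E=\{a_0,a_\pm\}}Z(\rho)\,X(Q_\rho).
\]
Self-duality gives $[\delta,X_--X_+]=0$, and so $X_-=X_+$ by Lemma~\ref{lem:central}(b).

Let $d$ denote the lower cover of $a$. By a \emph{leaf} we mean an element above $d$ whose only neighbor in the Hasse diagram is $d$. Choose a doubly irreducible $(Q_0,a)$ with $X(Q_0)\ne0$, first with $|Q_0|$ as small as possible and then with the number $j$ of leaves as large as possible. Let $Q$ be $Q_0$ with one more leaf. We compute $X_\pm$ for $Q$.

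Take a splitting with $E=\{a_0,a_\pm\}$. The block $B_\pm$ contains the cover of $a$ on the corresponding side. Deleting $a_\pm$ therefore turns $\rho$ into a tube partition $\rho'$ of $Q$ with $Q/\rho'\simeq Q_\rho$, and $\rho'$ determines $\rho$. If $X(Q_\rho)\ne0$, the minimality of $|Q_0|$ forces $\rho'$ to consist of singletons and at most one pair. If this pair contains no leaf, then $Q/\rho'$ has $|Q_0|$ elements and at least $j+1$ leaves, so $X(Q_\rho)=0$. Two cases remain.
\begin{itemize}
\item All blocks of $\rho'$ are singletons. This contributes $tX(Q)$ to each of $X_-$ and $X_+$.
\item The pair consists of $d$ and one of the $j+1$ leaves, and $Q_\rho\simeq Q_0$. In $X_-$, the partition $\rho$ has one non-singleton block, isomorphic to $V=C_1\oplus A_2$, so $Z(\rho)=tW(V)+2t^2$. In $X_+$ it has two blocks of size two, so $Z(\rho)=t^2$.
\end{itemize}
Thus $X_--X_+=(j+1)\bigl(tW(V)+t^2\bigr)X(Q_0)\ne0$, a contradiction.
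\end{proof}

\begin{lemma}\label{lem:thin}
If $a$ is thin, then $W_{Q,a}\in K[[g]]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extremal} and duality, we may assume that $a$ has exactly one lower cover $d$. We use induction on $|Q|$. The outer factors in \eqref{eq:M} lie in $\B$. If $a_0,a_+\in E$, then $(Q_\rho,a_0)$ is doubly irreducible, so the middle factor also lies in $\B$. If $E=\{a_-,a_0\}$, then $a_0$ has one lower cover in $Q_\rho$, and $|Q_\rho|<|Q|$ unless the only non-singleton block is $\{d,a_-\}$.

So all terms of $M$ lie in $\B$ except possibly $Z_{\{d,a\},a}*tW^\sharp_{Q,a}$. By \eqref{eq:Mdual} its two factors commute. The coefficient of $t^2$ in their commutator is $[g,W_{Q,a}]$, and Lemma~\ref{lem:central}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f^W_P$ is a comparability invariant, then so is $W$, and by Lemma~\ref{lem:thin} the functions $W_{Q,a}$ with $a$ thin lie in the commutative algebra $K[[g]]$.

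Conversely, suppose that $W$ is a comparability invariant and that these functions commute. One of them is $g(S)=W(C_1\oplus S)$, which is self-dual of order one. By Lemma~\ref{lem:central}(c) they all lie in $K[[g]]$. Proposition~\ref{prop:suff}, with both weights equal to $tW$ over $K(t)$, shows that $t^{|P|-1}f^W_P(1/t)$ is a comparability invariant.
\end{proof}

\section{Proof of Theorem \ref{thm:order}}

\begin{lemma}\label{lem:omega}
Let $\ell$ be a linear form on $K[m]$ and let $W(Q)=\ell(\Omega_Q)$. Then $W$ is a comparability invariant, and $W_{Q,a}\in K[[u]]$ for every pointed poset $(Q,a)$.
\end{lemma}

\begin{proof}
The first claim follows from Stanley's theorem. Fix a positive integer $m$, and let $n_k$ count the order-preserving maps $Q-\{a\}\to\{1,\dots,m\}$ that extend to $Q$ in exactly $k$ ways. The possible values at $a$ form an interval, so, as in~\cite{BHK},
\[
\Omega_{Q(a\to S)}(m)=\sum_{k=1}^m n_k\,\Omega_S(k)
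\]
for nonempty $S$. By \eqref{eq:omega}, this function of $S$, extended by zero at $\emptyset$, commutes with $u$. The value of the commutator at any given poset is a polynomial in $m$, so it vanishes identically. Applying $\ell$ gives $[W_{Q,a},u]=0$, and Lemma~\ref{lem:central}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For (a), work over $\mathbb Q(m,y_1,y_2,\dots)$ and take $U(Q)=\Omega_Q(m)$ and $W(Q)=\langle\Omega_Q\rangle$. Then $\Theta_P=Z^U(P)$. By Lemma~\ref{lem:omega}, Proposition~\ref{prop:suff} applies with $g=u$.

For (b), we have $\Omega_S(0)=0$ for nonempty $S$, so the condition on $\ell$ says exactly that $W_{Q,a}\in K[[u]]$. Since $(c+W)_{Q,a}=cu+W_{Q,a}$, the conditions are sufficient by Proposition~\ref{prop:suff} applied to $t(c+W)$.

Conversely, suppose that every $f_P^{\,c+W}$ is a comparability invariant. Then $W$ is one. Let $g$ be the function $W_{C_2,a}$ for the top element $a$ of $C_2$. For any thin $a\in Q$, Theorem~\ref{thm:main} gives $[W_{Q,a}+cu,\,g+cu]=0$ for infinitely many $c$. Hence $b=W_{Q,a}-g$ commutes with both $u$ and $g$. In particular $b\in K[[u]]$. If some such $b$ is nonzero, then $g\in K[[u]]$ by Lemma~\ref{lem:central}(c). If they all vanish, then $W(Q)=g(C_1)$ for every $Q$, and again $g\in K[[u]]$. In both cases $W_{Q,a}=g+b\in K[[u]]$ for all thin $a$.
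\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
If $\st$ satisfies the two conditions, let $W(Q)$ be an indeterminate indexed by $\st(Q)$. For thin $a$ we have $W_{Q,a}=W(Q)u$, so Proposition~\ref{prop:suff} applies.

Conversely, suppose that the distribution is a comparability invariant, and let $W$ be the indicator function of one value of $\st$. The distribution determines every $f_P^{\,c+W}$. By Theorem~\ref{thm:order}(b), $W$ is a comparability invariant, and for thin $a$ we have $W(Q(a\to S))=\ell(\Omega_S)$. For $n\ge2$,
\[
\Omega_{C_{n-1}\sqcup C_1}=n\,\Omega_{C_n}-(n-1)\,\Omega_{C_{n-1}}.
\]
The form $\ell$ takes a value in $\{0,1\}$ on each of these three order polynomials, which forces $\ell(\Omega_{C_n})=\ell(\Omega_{C_{n-1}})$. The polynomials $\Omega_{C_n}$ with $n\ge1$ form a basis of $mK[m]$, and each equals $1$ at $m=1$. Hence $\ell(\Omega_S)=\ell(m)\,\Omega_S(1)=W(Q)$ for every nonempty $S$.
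\end{proof}

\section{Proof of Theorem \ref{thm:converse}}

For part (a), let $Z$ and $\sharp$ be those of the weight $W(Q)=\langle\Omega_Q\rangle$. Put $\Lambda=\mathbb Q[y_1,y_2,\dots]$ and extend $\langle\cdot\rangle$ to $m\Lambda[m]$ by $\Lambda$-linearity. For any poset $S$, define
\[
\beta_S(m):=\sum_\pi Z(\pi)\,\Omega_{S/\pi}(m)=\sum_k\binom mk(u^\sharp)^k(S)\in\Lambda[m].
\]
This polynomial has degree $|S|$ in $m$, and $\beta_{S\sqcup S'}=\beta_S\beta_{S'}$. If $S$ is connected with $|S|\ge2$, then $\beta_S=\Theta_S+m\langle\Theta_S\rangle$ by \eqref{eq:top}.

We also need a version that is multiplicative on ordinal sums; compare~\cite{BHK} for the order polynomial. Let $\lambda:\Lambda[m]\to\Lambda$ be the $\Lambda$-linear map with $\lambda(1)=0$, $\lambda(m)=1$, and $\lambda(p)=-\langle p\rangle$ whenever $m(m+1)$ divides $p$. Put
\[
L(S):=\lambda(\beta_S),\qquad\Phi_S(w):=\sum_kL^k(S)\,w^k .
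\]
The function $L$ is a power series in $u^\sharp$ with coefficients in $\Lambda$ and first term $u^\sharp$. Hence $\Phi_S$ is the image of $\beta_S$ under a $\Lambda$-linear bijection $\Lambda[m]\to\Lambda[w]$ that does not depend on $S$.

\begin{lemma}\label{lem:irred}
We have $\Phi_{S\oplus S'}=\Phi_S\Phi_{S'}$. Let $|S|=n\ge2$. If $S$ is connected, then $\beta_S/m$ is irreducible and is not a multiple of $m$. If $S$ is disconnected, then $\Phi_S/w$ is irreducible and is not a multiple of $w$.
\end{lemma}

\begin{proof}
If $Q$ is connected with $|Q|\ge2$, then $\Omega_Q(0)=0$, and $\Omega_Q(-1)=0$ by Stanley's reciprocity theorem, because $Q$ has no strictly order-preserving map to a point. So $\lambda(\Omega_Q)=-W(Q)$. By \eqref{eq:top},
\[
L(Q)=Z(Q)-\sum_{\pi\ne\{Q\}}Z(\pi)W(Q/\pi)=0 .
\]
Every subset of $S\oplus S'$ that meets both summands is connected, so $L$ vanishes on it. Hence $L^k(S\oplus S')=\sum_{i+j=k}L^i(S)L^j(S')$, which is the first claim.

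Let $e>0$ be the leading coefficient of $\Omega_S$. On posets with fewer than $n$ elements, $W$, $Z$, $\lambda(\Omega)$ and $L$ do not involve $y_n$. If $S$ is connected, then $y_n$ enters $\beta_S$ only through the term $m\langle\Omega_S\rangle$ of $mZ(S)$. If $S$ is disconnected, then $y_n$ enters $\Phi_S$ only through the term $w\lambda(\Omega_S)$ of $wL(S)$. So $\beta_S/m$, respectively $\Phi_S/w$, equals $\pm ey_n$ plus a polynomial free of $y_n$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For (a), one direction is Theorem~\ref{thm:order}(a). Since $\Theta_P$ determines $\beta_P$, it suffices to show that if $S$ and $S'$ are series-parallel and $\beta_S$ is a nonzero rational multiple of $\beta_{S'}$, then $C(S)\simeq C(S')$. The two posets have the same size, and we use induction on it. The case of one element is trivial.

We have $\beta_{C_1}=m$. By Lemma~\ref{lem:irred} and unique factorization, the components of $S$ and $S'$ can be matched so that matched components have proportional $\beta$. If there are at least two components, we are done by induction.

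Otherwise each of $S$ and $S'$ is an ordinal sum of at least two posets, each a point or disconnected. We have $\Phi_{C_1}=w$. By Lemma~\ref{lem:irred} and unique factorization, the summands can be matched so that matched summands have proportional $\Phi$, and hence proportional $\beta$. By induction, matched summands have isomorphic comparability graphs. The comparability graph of an ordinal sum is the join of those of its summands, so $C(S)\simeq C(S')$.

For (b), start with elements $b_i,b_i'$ for $i\in\mathbb Z/9$ and relations $b_i<b_i'>b_{i+1}$. For $j=1,2,3$, place a poset $S_j$ above $b_{3j}$ and a copy of $A_3$ above $b_{3j+1}$. Call the result $P(S_1,S_2,S_3)$. Let
\[
P=P(C_1,C_2,A_2),\qquad P'=P(C_2,C_1,A_2).
\]
Each of $C(P)$ and $C(P')$ has a unique cycle of length $18$. An isomorphism between them would give a symmetry of this cycle that matches the attached graphs. The positions of the copies of $A_3$ exclude a reflection, and a rotation preserves the cyclic order of $C_1,C_2,A_2$. Hence $C(P)\not\simeq C(P')$.

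Let $g,U,W$ be as in Proposition~\ref{prop:suff}, and let $F(S_1,S_2,S_3)=Z^U(P(S_1,S_2,S_3))$ for $S_j\in\{C_1,C_2,A_2\}$. Each $S_j$ is substituted for a maximal element. So, as a function of any one argument, $F$ is the restriction of a series in $g^\sharp$ with zero constant term. On posets with at most two elements, such a series lies in the span $\mathcal V$ of $g^\sharp$ and $(g^\sharp)^2$. Therefore $F\in\mathcal V\otimes\mathcal V\otimes\mathcal V$. Since $\dim\mathcal V\le2$, the alternating sum of $F$ over all permutations of its arguments vanishes.

Rotation shows that $F$ is unchanged by cyclic permutations of its arguments. It follows that $3\bigl(Z^U(P)-Z^U(P')\bigr)=0$. By the proofs of Theorems~\ref{thm:main} and~\ref{thm:order}, this applies to $\Theta$ and to every $f^W$ in the statement.
\end{proof}

\section{Open questions}

\begin{question}
Nguyen and Sack~\cite{NS} ask for a description of the $f$-vector of $\A(P)$ that uses only the graph $C(P)$. We have not found one, since all our formulas use the order on $P$. For $y_1=y_2=\dots=0$, Stanley's chain polytope~\cite{Stanley} gives such a description of $\Theta_P$. Does it extend to all of $\Theta_P$?
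\end{question}

\begin{question}
Does Theorem~\ref{thm:main} remain true when $W(C_2)=0$? Our proof of necessity uses that the vertices have nonzero weight.
\end{question}

\begin{question}
By Theorem~\ref{thm:converse}, $\Theta_P$ determines $C(P)$ among series-parallel posets but not among all posets. Does it determine $C(P)$ among the posets whose Hasse diagram is a tree?
\end{question}

\end{document}
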